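\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\parskip\smallskipamount
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\Ql}{\mathbb{Q}_\ell}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frg}{\mathfrak{g}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Mat}{Mat}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}[prop]{Lemma}
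\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{definition}[prop]{Definition}

\begin{document}
\title{On the complement of a dense orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a connected linear algebraic group $G$ act on a vector space with a dense orbit. By a classical theorem of Sato and Kimura, the hypersurfaces in the complement of this orbit are controlled by the characters of $G$. We extend this to components of all codimensions: their equivariant classes are part of a system of basic invariants of the Weyl group. Hence there are at most $\rk G$ components, and their codimensions are degrees of $G$. This applies to the Richardson orbit in every type, and it has a version for all smooth varieties with a dense orbit. When $G$ is the unit group of an algebra with $t$ simple modules, acting on a bimodule, we determine the components by rank conditions and show that there are at most $t$.
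\end{abstract}

\maketitle
\tableofcontents

%
\section{Introduction and notations}
%

Let $G$ be a connected linear algebraic group over an algebraically closed field $k$ of arbitrary characteristic. Let $V$ be a representation of $G$ with a dense orbit $\cO=G\cdot x$, that is, a prehomogeneous vector space. We write $H$ for the reduced stabilizer of $x$ and $Z:=V\setminus\cO$ for the complement. The guiding example is a parabolic subgroup $P$ of a reductive group acting on its nilradical $\frn$, where the dense orbit exists by Richardson's theorem~\cite{ri}. In general $Z$ contains infinitely many orbits and there is no hope of classifying them. One can still ask for its irreducible components.

The components of codimension one are well understood. They are the zero sets of the basic relative invariants, and the characters of these invariants are linearly independent~\cite[\S4]{sk}. For quivers they were described by Schofield~\cite{sc}. Components of higher codimension have been determined in special families. Riedtmann and Schofield~\cite{rs} described them for quivers, under a stability assumption which asks the multiplicities in the generic representation to be large enough. Baur and Hille treated the Richardson orbit of a parabolic subgroup of $\GL_n$ with $t$ blocks~\cite{bh1}, and the directed quiver of type $\mathbb A_t$~\cite{bh2}. In both cases they found at most $t-1$ components, and they point out that neither result follows from the other.

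The main goal of this article is to show that the number of components is small for every prehomogeneous vector space, and to explain why. Let $\bT$ be a maximal torus of $G$, let $\cS$ be the symmetric algebra of its character group with coefficients in $\Ql$ (where $\ell\ne\operatorname{char}k$), and let $W$ be the Weyl group of the reductive quotient of $G$. The ring $\cS^W$ is a polynomial ring in $\rk G$ homogeneous generators. Any such generators are called a {\em system of basic invariants}, and their degrees are the {\em degrees of $G$}. A $G$-stable subvariety $Y\subseteq V$ of codimension $c$ has an equivariant class $[Y]\in\cS^W$ of degree $c$, also called its multidegree.

\begin{theorem} (Theorem~\ref{thm:pv})
The classes of the irreducible components of $Z$ are part of a system of basic invariants. Hence the codimensions of the components, counted with multiplicity, occur among the degrees of $G$. Moreover, $Z$ has at most $\rk G-\rk H$ irreducible components.
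\end{theorem}

In particular, the complement of the Richardson orbit of any parabolic subgroup has at most as many components as the rank of the group, and their codimensions are degrees of the Levi factor. The theorem is a special case of a statement about arbitrary smooth varieties with a dense orbit: the classes of the boundary components are linearly independent modulo products in equivariant cohomology (Theorem~\ref{thm:indep}).

We then use this to find the components themselves for all linear matrix problems. Let $R$ be a finite dimensional $k$-algebra with $t$ simple modules and let $M$ be a finite dimensional $R$-bimodule. The unit group $G=R^\times$ acts on $V=M$ by conjugation, and we assume that $\cO=G\cdot x$ is dense. This setting includes all quivers, all parabolic subgroups of $\GL_n$ acting on ideals or quotients of $\frn$, and all spaces of projective presentations over finite dimensional algebras. We put
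$$
R_x:=\{u\in R\mid ux=xu\}.
$$
We denote the simple $R_x$-modules by $F_1,\dots,F_r$ and set $a_j:=\dim F_j$ and $a_0:=0$.

\begin{definition}\label{def:pencil}
A {\em pencil} $B$ consists of two finite dimensional left $R$-modules $B'$, $B''$ and $R$-linear maps $\alpha:B'\to B''$ and $\beta:M\otimes_RB'\to B''$. For $y\in M$ it gives the linear map
$$
\varphi_B(y):=\alpha+\beta(y\otimes-):B'\longrightarrow B''.
$$
The {\em excess} of $B$ is $|\dim B'-\dim B''|$. Its {\em degeneracy locus} is the closed $G$-stable set of all $y$ for which $\varphi_B(y)$ does not have maximal rank.
\end{definition}

\begin{theorem} (Theorem~\ref{thm:components})
For a suitable numbering of the $F_j$ there are pencils of excess $a_0<a_1\le\dots\le a_r$ whose degeneracy loci $Z_0,\dots,Z_r$ cover $Z$ and have the following properties. The set $Z_0$ is the union of exactly $t-r$ irreducible hypersurfaces. For $j\ge1$ the set
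$$
Z_j^\circ:=Z_j\setminus(Z_0\cup\dots\cup Z_{j-1})
$$
is either empty or irreducible of codimension $a_j+1$. These hypersurfaces and the closures of the non-empty $Z_j^\circ$ are the irreducible components of $Z$. In particular, there are at most $t$ of them.
\end{theorem}

No assumption is made on the representation type or on the numbers $a_j$. The proof also gives a second description of each component, as the closure of the $G$-saturation of an explicit affine subspace. This yields a rank test for membership in the parameter set
$$
\Lambda:=\{j\ge 1\mid Z_j^\circ\ne\emptyset\}.
$$
In many cases $\Lambda$ has a closed description. We call $F_j$ {\em inessential} if it is a submodule of the restriction of a simple $R$-module and also a quotient of the restriction of a (possibly different) simple $R$-module. Otherwise we call it {\em essential}. Let $\bar R_x$ be the image of $R_x$ in $R/\rad R$. It has the same simple modules as $R_x$.

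\begin{theorem} (Theorem~\ref{thm:essential})
If $j\in\Lambda$, then $F_j$ is essential. The converse holds if $\dim\Ext^1_{\bar R_x}(F_i,F_j)\le\min(a_i,a_j)$ for all $i,j$.
\end{theorem}

For quivers with large multiplicities this is a form of the result of~\cite{rs}, and we claim no novelty in that case. The hypothesis also holds for every dimension vector of a Dynkin quiver, and for every quotient of the nilradical of a parabolic subgroup of $\GL_n$. For these quotients we obtain one combinatorial rule which has the parameter sets of \cite{bh1} and \cite{bh2} as special cases (Theorem~\ref{thm:quotients}). The hypothesis cannot be dropped (Example~\ref{ex:kronecker}). For general groups, such as parabolic subgroups of $E_8$, we bound the number and the codimensions of the components but do not list them.

Some of our techniques have a history. Linking classes were pulled back along orbit maps by Peters and Steenbrink~\cite{ps} and by Gorinov~\cite{go} for discriminants, and Damon~\cite{da} studied the topology of $\cO$ when $Z$ is a hypersurface. The vanishing of $[Y]$ on the stabilizer of a point outside $Y$ is familiar from the theory of Thom polynomials, see~\cite{frw}. The normal forms of Section~\ref{s:normal} are the generic branch of Belitskii's algorithm~\cite{se}. The link between dense orbits and rigid presentations appears in~\cite{df}.

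The paper is organised as follows. In Section~\ref{s:classes} we prove the results on general groups. Section~\ref{s:normal} cuts $Z$ into irreducible pieces, usually too many, and Section~\ref{s:rank} covers it by few degeneracy loci, usually reducible. In Section~\ref{s:comp} we compare the two by means of Section~\ref{s:classes}. Section~\ref{s:appl} contains applications.

%
\section{Components via equivariant classes}\label{s:classes}
%

In this section $X$ is any smooth irreducible variety on which $G$ acts with a dense orbit $\cO=G\cdot x$. As before, $H$ is the reduced stabilizer of $x$ and $Z=X\setminus\cO$. Since $G$ is connected, the components of $Z$ are $G$-stable. We use $\ell$-adic cohomology with coefficients in $\Ql$ and ignore Tate twists. For $k=\mathbb C$ one may use singular cohomology instead.

\subsection{The link of a component}

We recall the definition of equivariant cohomology, cf.~\cite{eg}. Choose an open subset $\bE$ of a representation of $G$ on which $G$ acts freely, with complement of such large codimension that $\bE$ is acyclic in all degrees that occur below. Then $X_G:=(X\times\bE)/G$ is a smooth algebraic space, and $H^m_G(X)=H^m(X_G)$ in these degrees. A closed irreducible $G$-stable subset $Y$ of codimension $c$ has the cycle class $[Y]:=[Y_G]\in H_G^{2c}(X)$.

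Let $\iota:\cO_G\to X_G$ be the inclusion and put
$$
\pi:\bE\longrightarrow X_G,\qquad e\longmapsto[x,e].
$$
The map $\pi$ factors through $\bE/H\to\cO_G$, which is a universal homeomorphism. So these two spaces have the same \'etale topology, and we may treat $\bE\to\cO_G$ as an $H$-torsor.

\begin{lemma}\label{lm:link}
Let $Y$ be an irreducible component of $Z$ of codimension $c$, and let $\xi$ be a geometric generic point of $Y_G$. Then the map of stalks
$$
(R^{2c-1}\iota_*\Ql)_\xi\longrightarrow(R^{2c-1}\pi_*\Ql)_\xi
$$
is injective.
\end{lemma}

\begin{proof}
Let $\Delta$ be the strict localization of $X_G$ at $\xi$. It is regular of dimension $c$. As $Y$ is a component of $Z$, the preimage $\Delta^*$ of $\cO_G$ is the complement of the closed point. By cohomological purity, $H^a(\Delta^*)$ is one-dimensional for $a=0$ and $a=2c-1$, and zero otherwise. (Over $\mathbb C$, take for $\Delta$ a small disc transversal to $Y_G$, so that $\Delta^*$ retracts to the linking sphere.) We have to show that pullback to the $H$-torsor $\bE\times_{X_G}\Delta\to\Delta^*$ is injective on $H^{2c-1}$. This torsor is an $H^\circ$-torsor over a finite \'etale cover of $\Delta^*$.

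Let $c=1$. Pullback to a finite \'etale cover is injective by the trace. Pullback to a torsor under a connected group is injective on $H^1$ by the Leray spectral sequence. This settles the case $c=1$.

Let $c\ge2$. By purity of the branch locus the finite cover is trivial. So it is enough to consider an $H^\circ$-torsor $\mathcal P\to\Delta^*$. As $H^\circ$ is connected, the Leray spectral sequence reads
$$
E_2^{a,b}=H^a(\Delta^*)\otimes H^b(H^\circ)\ \Longrightarrow\ H^{a+b}(\mathcal P).
$$
It has only the columns $a=0$ and $a=2c-1$. The only differential that can hit $E^{2c-1,0}$ starts at $E^{0,2c-2}$. No non-zero differential starts at $E^{0,b}$ for $b<2c-2$, so the restriction $H^b(\mathcal P)\to H^b(H^\circ)$ to a fibre is onto for these $b$.

By Hopf's theorem the ring $H^*(H^\circ)$ is generated by elements of odd degree. Since $2c-2$ is even and positive, $H^{2c-2}(H^\circ)$ is spanned by products of classes of smaller degree. Restriction is a ring homomorphism, so it is onto in degree $2c-2$ as well. Hence the differential starting at $E^{0,2c-2}$ vanishes, and $H^{2c-1}(\Delta^*)$ injects into $H^{2c-1}(\mathcal P)$.
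\end{proof}

We call a cohomology class {\em decomposable} if it is a sum of products of two classes of positive degree. In particular, zero is decomposable.

\begin{prop}\label{prop:indec}
The class $[Y]\in H^*_G(X)$ of an irreducible component $Y$ of $Z$ is not decomposable.
\end{prop}

\begin{proof}
Define complexes $\cK'$ and $\cK$ on $X_G$ by the triangles
$$
\cK'\to\Ql\to R\iota_*\Ql\to\cK'[1],\qquad \cK\to\Ql\to R\pi_*\Ql\to\cK[1].
$$
The natural map $R\iota_*\Ql\to R\pi_*\Ql$ gives a morphism $\cK'\to\cK$ over $\Ql$. On cohomology sheaves of degree $2c\ge2$ it is the map $R^{2c-1}\iota_*\Ql\to R^{2c-1}\pi_*\Ql$.

The cohomology of $\cK'$ is the cohomology of $X_G$ with supports in $Z_G$. So $[Y]$ lifts to the cycle class with supports in $H^{2c}(X_G,\cK')$, and the germ of this lift at $\xi$ is non-zero by purity. Let $u$ be its image in $H^{2c}(X_G,\cK)$. By Lemma~\ref{lm:link} the germ of $u$ at $\xi$ is non-zero.

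Since $\bE$ is acyclic, $H^m(X_G,\cK)\to H^m(X_G)$ is bijective for $0<m\le 2c$. Suppose that $[Y]=\sum p_iq_i$ with $p_i,q_i$ of positive degree, and let $\tilde q_i\in H^*(X_G,\cK)$ be the lift of $q_i$. Then $u=\sum p_i\tilde q_i$, since both sides map to $[Y]$. But $p_i$ is a morphism from $\Ql$ to a positive shift of $\Ql$, so it is zero on every stalk. Thus the germ of $u$ vanishes, a contradiction.
\end{proof}

\begin{thm}\label{thm:indep}
The classes of the irreducible components of $Z$ are linearly independent in $H_G^*(X)$ modulo decomposable classes.
\end{thm}

\begin{proof}
Suppose that a linear combination of these classes is decomposable and that $Y$ occurs with a non-zero coefficient. Remove all other components from $X$ and restrict to the remaining open set $U$. The other classes become zero, so $[Y\cap U]$ is decomposable in $H_G^*(U)$. This contradicts Proposition~\ref{prop:indec} for $U$.
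\end{proof}

\subsection{Counting components}

Recall that $H_G^*(\mathrm{pt})=\cS^W$, where polynomials of degree $c$ have cohomological degree $2c$. Let $m_c$ be the number of degrees of $G$ equal to $c$, so that $\sum m_c=\rk G$.

\begin{cor}\label{cor:smooth}
Assume that $X$ has no cohomology in odd degrees. Let $q_c$ be the number of elements of degree $2c$ in a minimal system of homogeneous generators of the algebra $H^*(X)$, and let $q=\sum q_c$. Then $Z$ has at most $m_c+q_c$ components of codimension $c$, and at most $\rk G-\rk H+q$ components in total.
\end{cor}

\begin{proof}
The spectral sequence $\cS^W\otimes H^*(X)\Rightarrow H_G^*(X)$ degenerates for parity reasons. So $H_G^*(X)$ is commutative, and a minimal system of homogeneous generators has at most $m_c+q_c$ elements of degree $2c$. By Theorem~\ref{thm:indep} we can choose such a system to contain the classes of all $N$ components of $Z$. This gives the first bound.

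Let $\bT_H\subseteq\bT$ be a maximal torus of $H$, after conjugating $\bT$ if necessary. Put $\cS_H:=H^*_{\bT_H}(\mathrm{pt})$, a polynomial ring in $\rk H$ variables. Restriction to $x$ gives a homomorphism $H_G^*(X)\to\cS_H$. It kills the $N$ classes because $x\notin Z$. The ring $\cS_H$ is a quotient of $\cS$, so it is finite over $\cS^W$. Thus it is finite over an algebra with at most $\rk G+q-N$ generators, and $\rk H\le\rk G+q-N$.
\end{proof}

The corollary applies, for instance, to any connected group with a dense orbit on a product of flag varieties. For smooth complete toric varieties the total bound is attained. For vector spaces we obtain our first main result.

\begin{thm}\label{thm:pv}
Let $X=V$ be a prehomogeneous vector space.
\begin{itemize}
\item[(a)] The classes of the irreducible components of $Z$ are part of a system of basic invariants of $\cS^W$. In particular, at most $m_c$ components have codimension $c$.
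\item[(b)] There are at most $\rk G-\rk H$ components.
\item[(c)] Let $Z\neq\emptyset$ have codimension $c_0$. The kernel of $\cS^W\to\cS_H$ vanishes in degrees less than $c_0$. In degree $c_0$ it has the classes of the components of codimension $c_0$ as a basis.
\end{itemize}
\end{thm}

\begin{proof}
We have $H_G^*(V)=\cS^W$. So (a) is Theorem~\ref{thm:indep}, and (b) is Corollary~\ref{cor:smooth} with $q=0$.

For (c), the ring $H_G^*(\cO)=H^*_H(\mathrm{pt})$ injects into $\cS_H$. So the kernel is the image of the equivariant cohomology with supports in $Z$. The latter vanishes below cohomological degree $2c_0$, and in degree $2c_0$ it is spanned by the components of codimension $c_0$. Their classes are independent by (a).
\end{proof}

For $c_0=1$, part (c) is the count of basic relative invariants in~\cite{sk}.

\begin{ex}
For $\mathrm{Sp}_{2n}$ acting on $k^{2n}$ the complement is the origin, and its codimension $2n$ is the largest degree of the group. For $\mathrm{Spin}_{10}$ acting on a half-spin representation over $\mathbb C$, the complement is the cone of pure spinors. Its codimension $5$ is the only odd number among the degrees $2,4,5,6,8$.
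\end{ex}

%
\section{Components via normal forms}\label{s:normal}
%

From now on until Section~\ref{s:appl}, $G=R^\times$ acts on the bimodule $M$ with a dense orbit. We write $[u,y]=uy-yu$.

\subsection{The reduction}

We construct subalgebras $R_s\subseteq R$, $R_s$-subbimodules $M_s\subseteq M$ and points $x_s\in M$ with $[R_s,x_s]\subseteq M_s$. The affine space $L_s:=x_s+M_s$ is then stable under $G_s:=R_s^\times$, because $gx_sg^{-1}=x_s+[g,x_s]g^{-1}$. They will have the property
\begin{equation}\label{eq:slice}
G\times^{G_s}L_s\longrightarrow M\quad\mbox{is an isomorphism onto an open subset $U_s$.}
\end{equation}
In particular, $G_s$ has a dense orbit in $L_s$. We start with $R_0=R$, $M_0=M$ and $x_0=0$.

Assume $M_s\ne0$ and choose a maximal subbimodule $M_{s+1}\subsetneq M_s$. The quotient $\bar M=M_s/M_{s+1}$ is a simple bimodule. So $\bar M=\Hom_k(E,E')$ for simple $R_s$-modules $E$ and $E'$, and $J:=\rad R_s$ annihilates $\bar M$ on both sides. Consider the derivation
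$$
\delta:R_s\longrightarrow\bar M,\qquad u\longmapsto[u,x_s]+M_{s+1}.
$$
Its restriction to $J$ is a bimodule homomorphism, hence it is surjective or zero.

{\em Case 1: $\delta(J)=\bar M$.} For $u\in J$ the element $1+u$ moves $x_s$ by $\delta(u)$ modulo $M_{s+1}$. So $G_s$ is transitive on $L_s/M_{s+1}$. We put $x_{s+1}=x_s$ and $R_{s+1}=\ker\delta$. Then $R_{s+1}+J=R_s$, so restriction is a bijection from the simple $R_s$-modules to the simple $R_{s+1}$-modules.

{\em Case 2: $\delta(J)=0$.} Now $\delta$ is a derivation of the semisimple algebra $R_s/J$, hence inner. After changing $x_s$ by an element of $M_s$ we may assume $\delta=0$. Then $L_s/M_{s+1}$ is identified with $\Hom_k(E,E')$, with the linear action of $G_s$. We have $E\not\cong E'$, since otherwise the trace would be a non-constant invariant function on $L_s$.

Choose $z\in M_s$ whose image $\bar z:E\to E'$ has maximal rank. Put $x_{s+1}=x_s+z$ and $R_{s+1}=\{u\in R_s\mid[u,\bar z]=0\}$. Let $Q_s$ be $\coker\bar z$ if $\dim E\le\dim E'$, and $\ker\bar z$ otherwise. The simple $R_{s+1}$-modules are the restrictions of the simple $R_s$-modules, except that the larger of $E$ and $E'$ is replaced by $Q_s$. If $\dim E=\dim E'$, then $Q_s=0$ and the modules $E$, $E'$ become isomorphic. We call such a step a {\em rank step}.

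In both cases the image of $x_{s+1}$ has an open $G_s$-orbit in $L_s/M_{s+1}$, with stabilizer $G_{s+1}$. The orbit map is separable, since the kernel of its differential is $R_{s+1}$. So the preimage of this orbit in $L_s$ is $G_s\times^{G_{s+1}}L_{s+1}$, and \eqref{eq:slice} holds for $s+1$.

The process ends when $M_s=0$. Then $U_s$ is a single open orbit, so $U_s=\cO$. We take this last point $x_s$ as our base point $x$. The last algebra $R_s$ is then $R_x$.

Put $D_s:=U_s\setminus U_{s+1}$. It is empty in Case~1. At a rank step, $D_s\cong G\times^{G_s}L_s^{\mathrm{deg}}$, where $L_s^{\mathrm{deg}}\subset L_s$ is the preimage of the set of matrices in $\Hom_k(E,E')$ of non-maximal rank.

\begin{lemma}\label{lm:strata}
\begin{itemize}
\item[(a)] For each rank step, $D_s$ is irreducible of codimension $\dim Q_s+1$. Every irreducible component of $Z$ is the closure of some $D_s$.
\item[(b)] Exactly $t-r$ components of $Z$ are hypersurfaces.
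\item[(c)] Let $K$ be the Grothendieck group of finite dimensional $R$-modules. Restriction maps $K$ onto the Grothendieck group of each $R_s$.
\end{itemize}
\end{lemma}

\begin{proof}
The matrices of non-maximal rank form an irreducible variety of codimension $|\dim E-\dim E'|+1$, and $Z$ is the finite union of the $D_s$. This gives (a). The number of simple modules drops by one at each rank step with $Q_s=0$, and is unchanged at all other steps. This gives (b). Finally, at each step restriction is onto on Grothendieck groups, since $[Q_s]=\pm([E']-[E])$.
\end{proof}

\begin{ex}
Take the quiver $k\to k^2\to k$, with maps $u$ and $v$. There are two rank steps, with $D_0=\{u=0\}$ and $D_1=\{u\ne0,\ vu=0\}$, followed by one step of the first kind. Here $D_0$ lies in the closure of $D_1$. So not every $D_s$ gives a component.
\end{ex}

\subsection{The varieties $Y_j$}\label{ss:Yj}

The number of rank steps is not bounded in terms of $t$. We now single out at most $r$ of them.

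If $F_j$ is the restriction of an $R$-module, put $s(j):=-1$. Otherwise let $s(j)$ be the largest $s$ such that $F_j$ is not the restriction of an $R_s$-module. In the second case $F_j$ is the restriction of a simple $R_{s(j)+1}$-module which does not come from $R_{s(j)}$. So step $s(j)$ is a rank step, and $Q_{s(j)}$ restricts to $F_j$. In particular, the non-negative numbers $s(j)$ are pairwise different.

For $s=s(j)\ge0$, choose $z'\in M_s$ whose image in $\Hom_k(E,E')$ has rank one less than the maximum, and put
$$
L(j):=x_s+z'+M_{s+1},\qquad Y_j:=\overline{D_{s}}=\overline{G\cdot L(j)}.
$$
The last equality holds because the matrices of this rank form one $G_s$-orbit, which is dense among those of non-maximal rank. The variety $Y_j$ is irreducible of codimension $a_j+1$.

We number the $F_j$ so that $a_1\le\dots\le a_r$, and so that $s(i)\le s(j)$ whenever $i<j$ and $a_i=a_j$.

%
\section{Components via rank conditions}\label{s:rank}
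%

\subsection{Pencils as modules}

Let $A$ be the triangular algebra with idempotents $e'+e''=1$ and
$$
e'Ae'=e''Ae''=R,\qquad e''Ae'=R\oplus M,\qquad e'Ae''=0.
$$
A left $A$-module $B$ is the same thing as a pencil, with $B'=e'B$ and $B''=e''B$. For an $R$-module $E$ we write $(E,0)$, $(0,E)$ and $(E,E)$ for the evident pencils, where the last one has $\alpha=\mathrm{id}$ and $\beta=0$. The $2t$ simple $A$-modules are the $(E,0)$ and $(0,E)$ with $E$ simple.

For $y\in M$ let $T(y)$ be the complex $Ae''\to Ae'$ in degrees $-1,0$, given by right multiplication with $(1,y)$. Morphisms are taken in the bounded derived category of $A$. For a pencil $B$ we have
\begin{equation}\label{eq:hom}
\Hom(T(y),B)=\ker\varphi_B(y),\qquad\Hom(T(y),B[1])=\coker\varphi_B(y),
\end{equation}
and $\Hom(T(y),B[m])=0$ for $m\ne0,1$.

There are no non-zero homotopies between the complexes $T(y)$, since $e'Ae''=0$. It follows that $T(y)\cong T(z)$ if and only if $y$ and $z$ lie in the same orbit. For $T:=T(x)$ we also get
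$$
\End(T)^{\mathrm{op}}=R_x,\qquad\Hom(T,T[1])\cong M/[R,x]=0.
$$
The last space vanishes because $\dim[R,x]=\dim R-\dim R_x=\dim\cO$. Thus $T$ is a two-term presilting complex. We can write $T=\bigoplus_{j=1}^rT_j^{a_j}$, with $T_j$ the indecomposable summand corresponding to $F_j$.

We use the following facts from silting theory, in the form given in \cite[Theorems 2.1 and 2.3, Lemma 3.1, Corollary 3.3]{bz}.
\begin{itemize}
\item[(S1)] There is a triangle $A\to T^\flat\to T^\sharp\to A[1]$ with $T^\sharp\in\add T$ such that $\tilde T=T\oplus T^\flat$ is a two-term silting complex. It has $2t$ non-isomorphic indecomposable summands $T_1,\dots,T_{2t}$.
\item[(S2)] The conditions $\Hom(\tilde T,N[m])=0$ for $m>0$, respectively for $m<0$, define a $t$-structure $(\mathcal D^{\le0},\mathcal D^{\ge0})$. The functor $\Hom(\tilde T,-)$ identifies its heart $\cH$ with the category of finite dimensional $\End(\tilde T)^{\mathrm{op}}$-modules.
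\item[(S3)] The modules $B$ with $\Hom(\tilde T,B[1])=0$ and those with $\Hom(\tilde T,B)=0$ form a torsion pair $(\mathcal T,\mathcal F)$ of $A$-modules, and $(\mathcal F[1],\mathcal T)$ is a torsion pair in $\cH$.
\end{itemize}

Let $S_1,\dots,S_{2t}$ be the simple objects of $\cH$, numbered so that $\dim\Hom(T_i,S_j)=\delta_{ij}$. By (S3) the $t$-structure is bounded, so the classes of the $S_j$ form a basis of the Grothendieck group of $A$. Again by (S3), each $S_j$ equals $B_j$ or $B_j[1]$ for a pencil $B_j$. The triangle in (S1) shows that a pencil $B$ lies in $\mathcal T$ as soon as $\varphi_B(x)$ is surjective. In particular, $(E,0)\in\cH$ for every $R$-module $E$.

\subsection{The varieties $Z_j$}

Put $a_j:=0$ for $j>r$. The $R_x$-module $\Hom(T,S_j)$ is $F_j$ for $j\le r$ and zero for $j>r$. By \eqref{eq:hom}, the map $\varphi_{B_j}(x)$ is surjective with kernel $\Hom(T,S_j)$ if $S_j=B_j$. It is injective with cokernel $\Hom(T,S_j)$ if $S_j=B_j[1]$. So $B_j$ has excess $a_j$, and its degeneracy locus is
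\begin{equation}\label{eq:Zj}
Z_j=\{y\in M\mid\Hom(T(y),S_j[m])\ne0\mbox{ for some }m\ne0\}.
\end{equation}
We let $Z_0:=\bigcup_{j>r}Z_j$. This is the degeneracy locus of the pencil $\bigoplus_{j>r}B_j$ of excess zero, so it is the zero set of one determinant.

\begin{lemma}\label{lm:cover}
We have $Z=Z_0\cup Z_1\cup\dots\cup Z_r$.
\end{lemma}

\begin{proof}
The $Z_j$ are $G$-stable and do not contain $x$, so they lie in $Z$.

Let $y$ lie in none of them. Then $\Hom(T(y),C[m])=0$ for all $C\in\cH$ and $m\ne0$. Hence $\Hom(T(y),\mathcal D^{\ge1})=0$, which means $T(y)\in\mathcal D^{\le0}$. Likewise $\Hom(T(y),\mathcal D^{\le-1})=0$. The cone $N$ of a right $\add\tilde T$-approximation $T'\to T(y)$ satisfies $\Hom(\tilde T,N[m])=0$ for $m\ge0$. So $N\in\mathcal D^{\le-1}$, the map $T(y)\to N$ is zero, and $T(y)$ is a summand of $T'$.

The multiplicity of $T_j$ in $T(y)$ is $\dim\Hom(T(y),S_j)$. This equals $a_j$, since $\varphi_{B_j}(y)$ has maximal rank. Thus $T(y)\cong T$ and $y\in\cO$.
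\end{proof}

Define $\kappa_j\in K$ as $[B_j']-[B_j'']$ if $S_j=B_j$, and as $[B_j'']-[B_j']$ if $S_j=B_j[1]$.

\begin{lemma}\label{lm:kappa}
For $j\le r$ the class $\kappa_j$ restricts to $[F_j]$ on $R_x$. The $\kappa_j$ with $j>r$ generate the kernel $K^0$ of the restriction from $R$ to $R_x$.
\end{lemma}

\begin{proof}
The map $\varphi_{B_j}(x)$ is $R_x$-linear, so $\kappa_j$ restricts to the class of $\Hom(T,S_j)$. The homomorphism $[B]\mapsto[B']-[B'']$ maps the Grothendieck group of $A$ onto $K$ and sends $[S_j]$ to $\kappa_j$. So the $\kappa_j$ generate $K$. As the $[F_j]$ are linearly independent, the claim follows.
\end{proof}

%
\section{The irreducible components of $Z$}\label{s:comp}
%

We can now compare the pieces $D_s$ with the loci $Z_j$. We need three standard facts, see \cite[Theorem 14.4]{fu}. Consider a map, in either direction, between vector bundles $\mathcal E$ and $\mathcal E'$ of ranks $b+a$ and $b$ on a smooth variety, and let $D$ be the locus where it does not have maximal rank.
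\begin{itemize}
\item[(P1)] Every component of $D$ has codimension at most $a+1$.
\item[(P2)] If $D$ is empty, then $c_m(\mathcal E-\mathcal E')=0$ for $m>a$.
\item[(P3)] If $D$ is irreducible of codimension $a+1$, then $c_{a+1}(\mathcal E-\mathcal E')$ is a non-zero multiple of $[D]$.
\end{itemize}
Applied to the spaces $U_G$ of Section~\ref{s:classes}, they also hold equivariantly. Each $R$-module is a representation of $G$, so each $\kappa\in K$ has equivariant Chern classes $c_m(\kappa)$.

\begin{lemma}\label{lm:lambda}
Let $Y=\overline{D_s}$ be a component of $Z$, of codimension $c$. There is a homomorphism $\lambda:K\to\Ql$ with the following properties.
\begin{itemize}
\item[(a)] If $\kappa$ restricts on $R_s$ to the class of a module of dimension less than $c$, then $\lambda(\kappa)=0$.
\item[(b)] Let $E,E'$ be the modules of step $s$. If $\kappa$ restricts on $R_s$ to $\pm([E']-[E])$, then $\lambda(\kappa)\ne0$.
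\item[(c)] Let $1\le j\le 2t$. If $a_j+1<c$, then $Y\not\subseteq Z_j$ and $\lambda(\kappa_j)=0$. If $a_j+1=c$, then $\lambda(\kappa_j)\ne0$ if and only if $Y\subseteq Z_j$.
\end{itemize}
\end{lemma}

\begin{proof}
Remove from $U_s$ all other components of $Z$ and all $Z_j$ that do not contain $Y$. The remaining set $U$ is open and $G$-stable, and it meets $Y$. By Proposition~\ref{prop:indec} there is a linear form $\rho$ on $H_G^{2c}(U)$ which vanishes on decomposable classes and has $\rho([Y\cap U])=1$. Put $\lambda(\kappa):=\rho(c_c(\kappa))$. By the Whitney formula $c_c$ is additive modulo decomposable classes, so $\lambda$ is a homomorphism.

By \eqref{eq:slice}, every $R_s$-module defines an equivariant vector bundle on $U_s$, and the Chern classes of $\kappa$ on $U_s$ only depend on its restriction to $R_s$. This gives (a). The projection $L_s\to\Hom_k(E,E')$ defines a map between the bundles of $E$ and $E'$ with degeneracy locus $D_s$. So (b) follows from (P3).

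If $Y\subseteq Z_j$, then $Y$ is a component of $Z_j$, because $Z_j\subseteq Z$. Then $c\le a_j+1$ by (P1). Moreover $Z_j\cap U$ equals $Y\cap U$ if $Y\subseteq Z_j$, and is empty otherwise. So (c) follows from (P2) and (P3), applied to $\varphi_{B_j}$.
\end{proof}

Recall that $Z_j^\circ=Z_j\setminus(Z_0\cup\dots\cup Z_{j-1})$ and $\Lambda=\{1\le j\le r\mid Z_j^\circ\ne\emptyset\}$, with the numbering of Subsection~\ref{ss:Yj}.

\begin{thm}\label{thm:components}
\begin{itemize}
\item[(a)] $Z_0$ is the union of the $t-r$ components of $Z$ of codimension one.
\item[(b)] The other components of $Z$ are the $Y_j$ with $j\in\Lambda$. For such $j$, the variety $Y_j$ is the closure of $Z_j^\circ$ and has codimension $a_j+1$.
\item[(c)] We have $j\in\Lambda$ if and only if $s(j)\ge0$ and, for every $i\in\{0,\dots,r\}$ with $a_i<a_j$, the affine space $L(j)$ is not contained in $Z_i$.
\end{itemize}
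In particular, $Z$ has at most $t$ irreducible components.
\end{thm}

\begin{proof}
Let $Y=\overline{D_s}$ be a component of codimension $c$, and take $\lambda$ as in Lemma~\ref{lm:lambda}. By Lemma~\ref{lm:strata}(c) there is $\eta\in K$ which restricts on $R_s$ to the class of the larger of $E,E'$ minus the class of the smaller. Then $\lambda(\eta)\ne0$, and $\eta$ restricts to $[Q_s]$ on $R_{s+1}$.

(1) Let $c=1$. Then $Q_s=0$, so $\eta\in K^0$. By Lemma~\ref{lm:kappa} there is $j>r$ with $\lambda(\kappa_j)\ne0$. So $Y\subseteq Z_j\subseteq Z_0$ by Lemma~\ref{lm:lambda}(c). Conversely, $Z_0$ is the zero set of a non-zero polynomial and lies in $Z$. Together with Lemma~\ref{lm:strata}(b) this proves (a).

(2) Let $c\ge2$. By Lemmas~\ref{lm:kappa} and~\ref{lm:lambda}(c), $\lambda$ vanishes on $K^0$. So we can regard it as a function on classes of $R_x$-modules, with $\lambda(F_j)=\lambda(\kappa_j)$. It vanishes on all $F_j$ of dimension less than $c-1$, but not on the module $Q_s$ of dimension $c-1$. Hence $Q_s$ restricts to a simple module $F_j$, with $a_j=c-1$ and $\lambda(F_j)\ne0$. This gives $Y\subseteq Z_j$ and $s(j)\le s$.

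Now let $i$ be any index with $a_i=c-1$ and $s(i)<s$. Then $F_i$ is the restriction of an $R_s$-module of dimension $c-1$. So $\lambda(F_i)=0$ by Lemmas~\ref{lm:strata}(c) and~\ref{lm:lambda}(a), and therefore $Y\not\subseteq Z_i$. It follows that $s(j)=s$, that is, $Y=Y_j$. It also follows, from our numbering and Lemma~\ref{lm:lambda}(c), that $Y\not\subseteq Z_i$ for all $0\le i<j$.

We have shown: every component of codimension at least two is one of the $Y_j$, and if $Y_j$ is a component, then
\begin{equation}\label{eq:first}
\mbox{$j$ is the smallest index with $Y_j\subseteq Z_j$.}
\end{equation}
By this we mean that $Y_j$ lies in $Z_j$ and in none of $Z_0,\dots,Z_{j-1}$. In particular, $j\in\Lambda$ for such $j$.

(3) Conversely, let $j\in\Lambda$, and let $Y'$ be any component of $Z_j$ which meets $Z_j^\circ$. Choose a component $Y$ of $Z$ containing $Y'$. It lies in none of $Z_0,\dots,Z_{j-1}$. So $Y=Y_i$ for some $i\ge j$, by (1) and (2). By (P1),
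$$
\operatorname{codim}Y'\le a_j+1\le a_i+1=\operatorname{codim}Y.
$$
Hence $Y'=Y_i$. Now $Y_i\subseteq Z_j$, and \eqref{eq:first} gives $i=j$. So $Y_j$ is a component of $Z$, and it is the only component of $Z_j$ meeting $Z_j^\circ$. This proves (b).

(4) Let $s(j)\ge0$. If $Y_j$ is a component, it lies in no $Z_i$ with $a_i<a_j$, by \eqref{eq:first}. If it is not, it lies in a component of smaller codimension, hence in some $Z_i$ with $a_i<a_j$. Since $Z_i$ is closed and $G$-stable, it contains $Y_j$ if and only if it contains $L(j)$. This proves (c).
\end{proof}

It remains to prove the closed description of $\Lambda$.

\begin{thm}\label{thm:essential}
\begin{itemize}
\item[(a)] If $F_j$ is inessential, then $Z_j\subseteq Z_0$. In particular, $j\notin\Lambda$.
\item[(b)] Assume that
\begin{equation}\label{eq:ext}
\dim\Ext^1_{\bar R_x}(F_i,F_j)\le\min(a_i,a_j)\quad\mbox{for all $1\le i,j\le r$.}
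\end{equation}
Then $\Lambda=\{j\mid F_j\mbox{ is essential}\}$.
\end{itemize}
\end{thm}

\begin{proof}
For a simple $R$-module $E$ put $C_E:=(E,0)\in\cH$. Then $\Hom(T,C_E)$ is the restriction of $E$ to $R_x$, and $\Hom(T(y),C_E[m])=0$ for all $y$ and all $m\ne0$.

(a) Let $y\notin Z_0$, so that $\Hom(T(y),S_l[m])=0$ for all $l>r$ and all $m$. Note that $\Hom(T(y),C[m])=0$ for all $C\in\cH$ and $|m|\ge2$, by (S3) and \eqref{eq:hom}.

Under the equivalence (S2), the functor $\Hom(T,-)$ on $\cH$ is multiplication by an idempotent. So every $R_x$-submodule of $E$ has the form $\Hom(T,C)$ for a subobject $C\subseteq C_E$. If this submodule is $F_j$, then $S_j$ occurs once in $C$, and all other composition factors are $S_l$ with $l>r$. Thus $\Hom(T(y),C[m])\cong\Hom(T(y),S_j[m])$ for all $m$. In the exact sequence
$$
\Hom(T(y),(C_E/C)[-2])\to\Hom(T(y),C[-1])\to\Hom(T(y),C_E[-1])
$$
the outer terms vanish. So $\Hom(T(y),S_j[-1])=0$.

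Similarly, if $F_j$ is a quotient of a simple $R$-module $E$, we get $C\subseteq C_E$ with $\Hom(T,C_E/C)=F_j$. The vanishing of $\Hom(T(y),C_E[1])$ and $\Hom(T(y),C[2])$ then gives $\Hom(T(y),S_j[1])=0$. If both hold, then $y\notin Z_j$ by \eqref{eq:Zj}.

(b) Let $F_j$ be essential. Suppose first that it is not a quotient of any simple $R$-module. Let $I$ be the ideal of $\add T$ corresponding to the kernel of $R_x\to\bar R_x$. Choose a radical morphism $u:T_j\to T'=\bigoplus_{i\le r}T_i^{b_i}$ whose components lift bases of the spaces $\rad(T_j,T_i)/(\rad^2+I)(T_j,T_i)$. Then $b_i=\dim\Ext^1_{\bar R_x}(F_i,F_j)\le a_i$, so we can write $T\oplus T_j\cong T'\oplus T''$. Put
$$
N:=\operatorname{cone}(u)\oplus T''.
$$
It has the same class as $T$ in the Grothendieck group of perfect complexes. We claim that $N\cong T(y)$ for some $y\in M$.

Modulo $I$, every radical morphism from $T_j$ to $T$ factors through $u$. So the cokernel of $\Hom(u,C_E)$ has dimension equal to the multiplicity of $F_j$ in the top of the $R_x$-module $E$, which is zero. Hence $\Hom(N,C_E[m])=0$ for $m\ne0$, and $\dim\Hom(N,C_E)=\dim E$. Furthermore, $\Hom(N,(E,E)[m])=0$ for all $m$, since this holds for $T$. The exact sequence $0\to(0,E)\to(E,E)\to C_E\to0$ now shows that $\Hom(N,(0,E)[m])$ has dimension $\dim E$ for $m=1$ and vanishes otherwise.

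These dimensions are the multiplicities of the indecomposable projectives in a minimal complex for $N$. So $N$ is isomorphic to a complex $Ae''\to Ae'$, given by some $(w,z)\in R\oplus M$. The vanishing for the pencils $(E,E)$ says that $w$ acts bijectively on each simple $R$-module. So $w$ is a unit and $N\cong T(y)$ with $y=w^{-1}z$.

As $u$ is radical, $\Hom(u,S_l)=0$ for all $l$. So for $m\ne0$ the space $\Hom(N,S_l[m])$ is non-zero exactly when $l=j$ and $m=1$. By \eqref{eq:Zj}, $y$ lies in $Z_j$ and in no other $Z_l$. Hence $j\in\Lambda$.

Suppose now that $F_j$ is not a submodule of any simple $R$-module. We choose $u:T'\to T_j$ in the dual way, with $b_i=\dim\Ext^1_{\bar R_x}(F_j,F_i)\le a_i$, and put $N=\operatorname{cone}(u)[-1]\oplus T''$. The kernel of $\Hom(u,C_E)$ measures the multiplicity of $F_j$ in the socle of $E$, so it is zero. The rest of the argument is unchanged, with $m=-1$ in the last step.
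\end{proof}

Replacing $(R,M)$ by $(\Mat_m(R),\Mat_m(M))$ multiplies all $a_j$ by $m$ and does not change the extension groups. So \eqref{eq:ext} holds for all sufficiently large multiples of any given problem.

%
\section{Applications}\label{s:appl}
%

\subsection{The Richardson orbit in all types}

Applying Theorem~\ref{thm:pv} to a parabolic subgroup gives the following.

\begin{cor}\label{cor:richardson}
Let $P$ be a parabolic subgroup of any connected reductive group, with Levi factor $L$, and let $x\in\frn$ be a Richardson element with stabilizer $P_x$. The complement of the Richardson orbit in $\frn$ has at most $\rk L-\rk P_x$ irreducible components. Their codimensions, counted with multiplicity, occur among the degrees of $L$.
\end{cor}

For a Borel subgroup the bound is attained, with one hyperplane for each simple root. In $\GL_n$ the number of components is at most $t-1$, the corank of $P$. The next example shows that this fails in other types, while our bound is again attained.

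\begin{ex}
Let $k=\mathbb C$, and let $P$ be the maximal parabolic subgroup of $G_2$ with $\frn=\frg_1\oplus\frg_2\oplus\frg_3$ of dimensions $2,1,2$. The degrees of $L=\GL_2$ are $1$ and $2$. The Richardson orbit is subregular, hence distinguished, so $\rk P_x=0$. By Theorem~\ref{thm:pv}(c) there is exactly one hypersurface $\{f=0\}$ among the components.

The irreducible polynomial $f$ is invariant under $\mathrm{SL}_2$ and homogeneous for the grading. So up to a scalar it is $y_2$ or $y_1\wedge y_3+\gamma y_2^2$ for some $\gamma$. Since $y_1\wedge y_3$ is not invariant under $\exp\frg_1$, the polynomial $f$ does not vanish on $\frg_2\oplus\frg_3$. This subspace is $P$-stable of codimension two. So it is a second component, and there are no others.
\end{ex}

\subsection{Quivers}

Let $d$ be a sincere dimension vector of a quiver with $t$ vertices and no oriented cycles. Take $R=\prod_v\End(k^{d_v})$, and let $M$ be the representation space. Assume that there is a dense orbit, and let $x=\bigoplus_{j=1}^rX_j^{a_j}$ be the decomposition of the generic representation. Then $\bar R_x=R_x=\End(x)$, and the simple $R$-modules are the spaces of $x$ at the vertices.

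The $X_j$ have trivial endomorphism rings. So $F_j$ is a submodule of one of these spaces if and only if the common kernel of all maps from $X_j$ to the other summands is non-zero. It is a quotient of one of them if and only if the images of all maps from the other summands do not span $X_j$. Thus $F_j$ is essential exactly when $X_j$ is generated or cogenerated by the other summands.

\begin{cor}
The complement of the dense orbit has at most $t$ irreducible components. Exactly $t-r$ of them are hypersurfaces. The others correspond to pairwise different summands $X_j$ that are generated or cogenerated by the other summands, and have codimension $a_j+1$. For a Dynkin quiver every such summand occurs.
\end{cor}

\begin{proof}
Only the last claim needs an argument. For a Dynkin quiver, $\End(x)$ is Morita equivalent to an idempotent subalgebra of a tilted algebra of Dynkin type. So it is representation-finite, its quiver has no multiple arrows, and \eqref{eq:ext} holds.
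\end{proof}

\begin{ex}\label{ex:kronecker}
Consider the Kronecker quiver, and let $P_m$ be the indecomposable preprojective representation of dimension $(m,m+1)$.

For $d=(3,5)$ we have $x=P_1\oplus P_2$, so there is no hypersurface component. The pairs $(y_1,y_2)$ for which $(y_1\,|\,y_2):k^6\to k^5$ is not surjective form an irreducible set of codimension two. So do the pairs for which some non-trivial combination of $y_1$ and $y_2$ is not injective. The representation $P_0\oplus P_3$ lies only in the first set. So the bound $t=2$ is attained.

For $d=(5,8)$ we have $x=P_1\oplus P_2^2$, and both summands are essential. A representation $y$ with $\Ext^1(y,P_1)=0$ has no indecomposable summands other than $P_0,P_1,P_2$, and its dimension vector forces $y\cong x$. So $Z$ is the locus where $\Ext^1(y,P_1)\ne0$. This is a degeneracy locus of excess $\dim\Hom(x,P_1)=1$. By (P1) there is no component of codimension three, and $Z$ is irreducible. Hence \eqref{eq:ext} cannot be omitted from Theorem~\ref{thm:essential}(b).
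\end{ex}

\subsection{Ideals and quotients of the nilradical}

Let $P\subseteq\GL_n$ be the parabolic subgroup with blocks of sizes $d_1,\dots,d_t$. Then $P$ is the unit group of the associative algebra $R=\frp$, which has $t$ simple modules $E_v=k^{d_v}$. So Theorem~\ref{thm:components} applies to every ideal $\fra\subseteq\frn$ of this algebra on which $P$ has a dense orbit, and gives at most $t$ components. On the quotient $M=\frn/\fra$ there is always a dense orbit, and here we can be completely explicit.

Call $i<j$ {\em linked} if the block $(i,j)$ does not lie in $\fra$. If $i$ and $j$ are linked, so are any two indices of the interval $[i,j]$. For each height $h\ge1$, split the set $\{i\mid d_i\ge h\}$ into maximal runs in which consecutive elements are linked. We call the resulting subsets of $\{1,\dots,t\}$ {\em chains}. Let $\cC$ be the set of chains, and let $a_C$ be the number of heights at which $C$ occurs.

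Any two chains are disjoint or nested. If $C$ is not maximal, we write $C^+$ for the smallest chain properly containing it. Finally, $\mu(C)$ is the set of those $i\in C$ for which $d_i$ is minimal.

\begin{thm}\label{thm:quotients}
The complement of the dense $P$-orbit in $\frn/\fra$ has $t-|\cC|$ components of codimension one. Its other components are indexed by the non-maximal chains $C$ such that $\mu(C)$ lies entirely to the left or entirely to the right of $\mu(C^+)$. The component of $C$ has codimension $a_C+1$. In particular, there are at most $t-1$ components.
\end{thm}

\begin{proof}
Take a basis $e_{i,h}$ of $k^n$, with $1\le h\le d_i$. Let $x$ send $e_{j,h}$ to $e_{i,h}$ if $i$ is the predecessor of $j$ in its chain at height $h$, and to zero if there is no predecessor. Modulo $\fra$ this is the standard Richardson element of~\cite{bhrr}, so its orbit in $\frn/\fra$ is dense. The projections onto the individual occurrences of the chains are idempotents of $R_x$.

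(1) We first compute $\bar R_x$. Consider a component $f$ of an element of $R_x$, from an occurrence of $C$ to an occurrence of $C'$. It has entries $f_{w,v}$ for $w\in C'$, $v\in C$ and $w\le v$. Its image in $\bar R_x$ is given by the diagonal entries $f_{v,v}$. The condition $[f,x]\in\fra$ reads
$$
f_{w^+,v}=f_{w,v^-}\qquad\mbox{for all linked $w<v$ with $w\in C'$, $v\in C$.}
$$
Here $w^+$ is the successor in $C'$, $v^-$ is the predecessor in $C$, and undefined entries are zero.

Let $C\subseteq C'$, and let $v\in C$ have the predecessor $w$ in $C'$. Then $f_{v,v}=f_{w,v^-}$. This is $f_{w,w}$ if $v^-=w$, and zero otherwise. So the diagonal of $f$ is constant on the common initial segment of $C$ and $C'$, and zero elsewhere. The constant $1$ is attained by the map sending the $p$-th element of $C$ to the $p$-th element of $C'$.

In the same way, for $C'\subseteq C$ the possible diagonals are the multiples of the indicator function of the common final segment.

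For different chains the common initial and final segments are disjoint. It follows that the maps between different chains span the radical of $\bar R_x$, and that the simple modules are $F_C$ for $C\in\cC$, of dimension $a_C$. Between two occurrences of chains there is at most a one-dimensional space of maps in $\bar R_x$. So \eqref{eq:ext} holds.

(2) We now find the essential modules. If $C$ is maximal and $v\in\mu(C)$, then $E_v$ restricts to $F_C$, so $F_C$ is inessential. Let $C$ be non-maximal. By (1), $F_C$ is a submodule of $E_v$ if and only if $v\in C$ and the following two conditions hold:
\begin{itemize}
\item[(i)] $C^+\setminus C$ has an element to the left of $v$;
\item[(ii)] for every chain $C'$ with $v\in C'\subsetneq C$, the set $C\setminus C'$ has an element to the right of $v$.
\end{itemize}
If $\mu(C^+)$ has no element to the left of $v$, then all elements of $C^+$ to the left of $v$ lie in the same chain as $v$ at the next height, which is $C$. So (i) holds if and only if $\mu(C^+)$ has an element to the left of $v$. By the same argument, (ii) holds if and only if $v\le\max\mu(C)$.

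Hence $F_C$ is a submodule of some $E_v$ if and only if $\min\mu(C^+)<\max\mu(C)$. Symmetrically, it is a quotient of some $E_v$ if and only if $\max\mu(C^+)>\min\mu(C)$. So $F_C$ is essential exactly when one of the two disjoint sets $\mu(C)$, $\mu(C^+)$ lies entirely to the left of the other. Now apply Theorems~\ref{thm:components} and~\ref{thm:essential}.
\end{proof}

For $\fra=0$ this rule gives the parameter set of~\cite{bh1}, and for $\fra=[\frn,\frn]$ it gives that of~\cite{bh2}. It also covers the quotients by the other terms of the descending central series, a case mentioned without proof in~\cite{bh2}.

\begin{ex}
Let $d=(7,5,2,3,5,1,2,6,5)$, the running example of~\cite{bh1}.

A) For $\fra=0$ there are six chains. From the largest to the smallest, their sets $\mu(C)$ are
$$
\{6\},\quad\{3,7\},\quad\{4\},\quad\{2,5,9\},\quad\{8\},\quad\{1\}.
$$
Among consecutive sets, only the last two are separated. So there are three hypersurfaces and one component of codimension two, in agreement with the four components found in~\cite{bh1}.

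B) Now let $i<j$ be linked exactly when $j-i\le2$. There are eight chains:
$$
\{1,\dots,9\},\ \ \{1,\dots,9\}\setminus\{6\},\ \ \{1,2,4,5\},\ \ \{8,9\},\ \ \{1,2\},\ \ \{5\},\ \ \{1\},\ \ \{8\}.
$$
The last five satisfy the condition of Theorem~\ref{thm:quotients}, with $a_C=3,2,2,2,1$. So the complement has six components, of codimensions $1,2,3,3,3,4$.
\end{ex}

\begin{thebibliography}{BHRR}

\bibitem[BH1]{bh1} K.~Baur, L.~Hille, {\em On the complement of the Richardson orbit}, arXiv:1003.5234.

\bibitem[BH2]{bh2} K.~Baur, L.~Hille, {\em On the complement of the dense orbit for a quiver of type $\mathbb A$}, arXiv:1005.1919.

\bibitem[BHRR]{bhrr} T.~Br\"ustle, L.~Hille, C.~M.~Ringel, G.~R\"ohrle, {\em The $\Delta$-filtered modules without self-extensions for the Auslander algebra of $k[T]/\langle T^n\rangle$}, Algebr. Represent. Theory 2 (1999), 295--312.

\bibitem[BZ]{bz} A.~B.~Buan, Y.~Zhou, {\em A silting theorem}, J. Pure Appl. Algebra 220 (2016), 2748--2770; arXiv:1503.06129.

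\bibitem[Da]{da} J.~Damon, {\em Topology of exceptional orbit hypersurfaces of prehomogeneous spaces}, arXiv:1512.03391.

\bibitem[DF]{df} H.~Derksen, J.~Fei, {\em General presentations of algebras}, Adv. Math. 278 (2015), 210--237.

\bibitem[EG]{eg} D.~Edidin, W.~Graham, {\em Equivariant intersection theory}, Invent. Math. 131 (1998), 595--634.

\bibitem[FRW]{frw} L.~M.~Feh\'er, R.~Rim\'anyi, A.~Weber, {\em Characteristic classes of orbit stratifications, the axiomatic approach}, arXiv:1811.11467.

\bibitem[Fu]{fu} W.~Fulton, {\em Intersection theory}, second edition, Springer, 1998.

\bibitem[Go]{go} A.~G.~Gorinov, {\em Division theorems for the rational cohomology of some discriminant complements}, arXiv:math/0511593.

\bibitem[PS]{ps} C.~A.~M.~Peters, J.~H.~M.~Steenbrink, {\em Degeneration of the Leray spectral sequence for certain geometric quotients}, Mosc. Math. J. 3 (2003), 1085--1095.

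\bibitem[Ri]{ri} R.~W.~Richardson, {\em Conjugacy classes in parabolic subgroups of semisimple algebraic groups}, Bull. London Math. Soc. 6 (1974), 21--24.

\bibitem[RS]{rs} Ch.~Riedtmann, A.~Schofield, {\em On open orbits and their complements}, J. Algebra 130 (1990), 388--411.

\bibitem[SK]{sk} M.~Sato, T.~Kimura, {\em A classification of irreducible prehomogeneous vector spaces and their relative invariants}, Nagoya Math. J. 65 (1977), 1--155.

\bibitem[Sc]{sc} A.~Schofield, {\em Semi-invariants of quivers}, J. London Math. Soc. (2) 43 (1991), 385--395.

\bibitem[Se]{se} V.~V.~Sergeichuk, {\em Canonical matrices for linear matrix problems}, Linear Algebra Appl. 317 (2000), 53--102.

\end{thebibliography}

\end{document}
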